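\documentclass[10pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dr}{\,\mathrm{d}r}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short construction of entire nodal solutions\\ to the critical Lane-Emden system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that the system
$$-\Delta u=|v|^{q-2}v,\quad -\Delta v=|u|^{p-2}u\quad\text{in }\R^N,\ \ N\geq 4,$$
has nonradial sign-changing solutions whenever $\frac1p+\frac1q=\frac{N-2}{N}$. Clapp and Salda\~na found $\lfloor\frac N4\rfloor$ such solutions by a blow-up analysis. The present argument gives infinitely many, with unbounded energy. It consists in maximizing the Hardy-Littlewood-Sobolev form under a symmetry constraint, and its main tools are the maximal theorem and the uniform convexity of $L^p$.
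\end{abstract}

\section{Introduction}
\label{sec:introduction}

The subject of this note is the Lane-Emden system
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta u=|v|^{q-2}v,\\
-\Delta v=|u|^{p-2}u,\\
u\in D^{2,q'}(\R^N),\quad v\in D^{2,p'}(\R^N),
\end{cases}
\end{equation}
for $N\geq3$ and exponents $p,q>1$ on the critical hyperbola
\begin{equation}\label{eq:hyperbola}
\frac1p+\frac1q=\frac{N-2}{N}.
\end{equation}
We write $s'$ for the exponent conjugate to $s$ and $|\cdot|_s$ for the norm of $L^s:=L^s(\R^N)$. The space $D^{2,s}(\R^N)$ is obtained by completing $\mathcal{C}_c^\infty(\R^N)$ in the norm $|\Delta\cdot|_s$.

A positive solution is provided by the work of Lieb \cite{lieb} and of Lions \cite{lions}. Clapp and Salda\~na \cite[Theorem 1.1]{cs} showed that, for every $(p,q)$ satisfying \eqref{eq:hyperbola}, there are at least $\lfloor\frac N4\rfloor$ nonradial solutions with both components changing sign. That statement is void for $N=3$. For $N\geq4$ we give a short, self-contained proof of it, in the following stronger form.

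\begin{theorem}\label{thm:main}
Let $N\geq4$ and let $(p,q)$ satisfy \eqref{eq:hyperbola}. There are solutions $(u_m,v_m)$, $m\in\N$, of \eqref{eq:system} such that each of the functions $u_m$, $v_m$ changes sign and is not radial about any point, and
$$\int_{\R^N}|u_m|^p=\int_{\R^N}|v_m|^q\to\infty\qquad\text{as }m\to\infty.$$
In particular, \eqref{eq:system} has infinitely many nonradial sign-changing solutions, no two of which are related by Euclidean isometries, dilations and a change of sign.
\end{theorem}

The same argument recovers the least energy solutions of \cite{cs}, for all the symmetry groups allowed there; see Remark \ref{rem:final}.

When $p=q$, or when one exponent equals $2$, the problem is conformally invariant, and infinitely many solutions were found by Ding \cite{ding} and by Bartsch, Schneider and Weth \cite{bsw}, respectively. Without this invariance, Guo, Kim, Pistoia and Yan \cite{gkpy} built infinitely many solutions by a Lyapunov-Schmidt reduction. In our notation, their main theorem assumes $N\geq6$ and $\min\{p,q\}>\frac{2(N-1)}{N-2}$, and they discuss some further cases with $p,q>2$. We are not aware of an earlier proof of infinite multiplicity on the whole hyperbola.

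The proof in \cite{cs} turns \eqref{eq:system} into a quasilinear equation of fourth order, and studies symmetric Palais-Smale sequences for it in a ball. These may converge, or blow up to a solution in a half-space or in $\R^N$. The delicate point is to pass to the limit in the quasilinear term. Arkoudis, Mederski and Szulkin \cite{ams} have pointed out a mistake in the proof of that step, \cite[Proposition A.1]{cs}, and have corrected it by a concentration-compactness argument.

We work instead with the Newtonian potential $K=(-\Delta)^{-1}$, and maximize $\int gKf$ over symmetric functions with $|f|_{p'}=|g|_{q'}=1$, directly in $\R^N$. There are two steps. First, a refined form of the Hardy-Littlewood-Sobolev inequality shows that a maximizing sequence has, after rescaling, a nonzero weak limit. Second, near equality in H\"older's inequality forces $f_k$ to be close to a power of $Kg_k$, and $g_k$ to a power of $Kf_k$. The potentials converge almost everywhere, so the weak limit solves the system. No auxiliary domain, Palais-Smale sequence, principle of symmetric criticality or concentration-compactness lemma is needed, and all exponents are treated at once.

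The ingredients have a history, and our contribution is to combine them. The dual formulation is standard for Hamiltonian systems; see \cite{bdt}. The refined inequality is a version of one due to Adams \cite{adams}, and we prove it by Hedberg's method \cite{hedberg}. The use of such inequalities to produce nonzero weak limits is well established; see \cite{lieb,gmo,pp} and the survey \cite{sabin}. Improving a maximizing sequence by means of the operator and the duality map appears, for convolution operators, in the work of Kalachev and Sadov \cite{ks}. The sign-changing symmetries, and the count of disjoint balls along an orbit in Lemma \ref{lem:nonvanishing}, come from \cite{clapp,cl,cs}. The groups in Section \ref{sec:existence} are of the ``pinwheel'' type used for scalar critical equations in \cite{cfs,chernysh,cpp}.

Like the method of \cite{cs}, ours says nothing about sign-changing solutions when $N=3$. Also, it does not describe minimizing sequences in bounded domains, as \cite[Theorem 3.5]{cs} does.

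Section \ref{sec:inversion} contains the properties of $K$ that we need. In Section \ref{sec:maximizing} we solve the symmetric maximization problem, and in Section \ref{sec:existence} we choose the symmetries and deduce Theorem \ref{thm:main}.

\section{Inverting the Laplacian}
\label{sec:inversion}

Throughout, \eqref{eq:hyperbola} is in force. We use it in the form
\begin{equation}\label{eq:exponents}
\frac1{p'}-\frac1q=\frac2N=\frac1{q'}-\frac1p .
\end{equation}
Integrals without a domain are over $\R^N$, and $C$ denotes constants that depend only on $N$ and $p$. Let $B_r(x)$ be the open ball with center $x$ and radius $r$, let $|B_r|$ be its volume, and set
$$A_rf(x):=\frac1{|B_r|}\int_{B_r(x)}f,\qquad Mf(x):=\sup_{r>0}A_r|f|(x).$$
We rely on three classical facts, valid for $1<s<\infty$.
\begin{itemize}
\item The maximal theorem \cite[Chapter I, Theorem 1]{stein}: $|Mf|_s\leq C_{N,s}|f|_s$.
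\item Uniform convexity \cite{clarkson}: if $|a_k|_s\leq 1$, $|b_k|_s\leq1$ and $|a_k+b_k|_s\to2$, then $|a_k-b_k|_s\to0$.
\item If a sequence converges both weakly in $L^s$ and a.e., the two limits agree.
\end{itemize}

The fundamental solution of $-\Delta$ is
$$\Gamma(x)=\frac{|x|^{2-N}}{N(N-2)|B_1|}=\frac1N\int_{|x|}^\infty\frac{r}{|B_r|}\dr .$$
By Fubini's theorem, the potential $Kf:=\Gamma*f$ is therefore given by
\begin{equation}\label{eq:averages}
Kf(x)=\frac1N\int_0^\infty A_rf(x)\,r\dr
\end{equation}
at every point where $K|f|$ is finite. For $f\in L^{p'}$ we define
$$[f]:=\sup_{x\in\R^N,\;r>0}r^{N/p'}|A_rf(x)|.$$
H\"older's inequality gives $[f]\leq C|f|_{p'}$.

\begin{lemma}\label{lem:potential}
The following statements hold, also with $p$ and $q$ interchanged.
\begin{enumerate}
\item[$(a)$] If $f\in L^{p'}$, then $Kf$ is defined a.e.\ and
$$|Kf|_q^q\leq C\,[f]^{q-p'}\,|f|_{p'}^{p'}.$$
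In particular, $K:L^{p'}\to L^q$ is bounded.
\item[$(b)$] If $f_k\rightharpoonup f$ weakly in $L^{p'}$, then $Kf_k\to Kf$ a.e.\ along a subsequence.
\item[$(c)$] If $f\in L^{p'}$, then $Kf\in D^{2,p'}(\R^N)$ and $-\Delta Kf=f$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Assume $f\neq0$. By \eqref{eq:exponents} we have $|A_rf(x)|\,r\leq[f]\,r^{-1-N/q}$. Hence, for every $R>0$,
$$\int_0^\infty|A_rf(x)|\,r\dr\leq\frac{R^2}{2}Mf(x)+\frac qN\,R^{-N/q}[f].$$
Applied to $|f|$, this shows that $K|f|<\infty$ a.e., so \eqref{eq:averages} holds a.e. The choice $R^{N/p'}=[f]/Mf(x)$ now yields
$$|Kf(x)|^q\leq C\,[f]^{q-p'}\,(Mf(x))^{p'}\qquad\text{a.e.}$$
Integrate and use the maximal theorem.

$(b)$ We may assume that $f=0$. For $\eps>0$,
$$|Kf_k(x)|\leq\eps^2Mf_k(x)+\int_\eps^\infty|A_rf_k(x)|\,r\dr .$$
The first term is $O(\eps^2)$ in $L^{p'}$, uniformly in $k$. In the second, the integrand tends to $0$ for each $x$ and $r$, by weak convergence, and it is at most $Cr^{-1-N/q}\sup_k|f_k|_{p'}$. So the second term tends to $0$ pointwise and boundedly. As $\eps$ is arbitrary, $Kf_k\to0$ in $L^{p'}_{\mathrm{loc}}$, and $(b)$ follows.

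$(c)$ A function in $L^p$ that annihilates $\Delta\mathcal{C}_c^\infty(\R^N)$ is harmonic by Weyl's lemma, and so vanishes by the mean value property. Thus there are $\varphi_k\in\mathcal{C}_c^\infty(\R^N)$ with $-\Delta\varphi_k\to f$ in $L^{p'}$. They form a Cauchy sequence in $D^{2,p'}(\R^N)$, and $\varphi_k=K(-\Delta\varphi_k)\to Kf$ in $L^q$ by $(a)$. This is the claim.
\end{proof}

By $(a)$ and Fubini's theorem, $\int gKf=\int fKg$ for all $f\in L^{p'}$ and $g\in L^{q'}$.

\section{Sign-changing maximizing sequences}
\label{sec:maximizing}

Let $G$ be a subgroup of $O(N)$, let $F\subset\R^N$ be the linear subspace of its fixed points, and let $\phi:G\to\{1,-1\}$ be a homomorphism. We call $f$ \emph{$\phi$-equivariant} if $f\circ\gamma=\phi(\gamma)f$ for each $\gamma\in G$. The $\phi$-equivariant functions in $L^s$ form a closed, hence weakly closed, subspace $L^s_\phi$. Equivariance is preserved by $K$ and by the maps $f\mapsto|f|^{s-2}f$. Our hypotheses are:
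\begin{itemize}
\item[$(\mathbf{H1})$] The $G$-orbit of every point outside $F$ is infinite.
\item[$(\mathbf{H2})$] Some nonzero continuous function with compact support is $\phi$-equivariant.
\end{itemize}

Define
$$S^\phi:=\sup\Big\{\int gKf\;:\;f\in L^{p'}_\phi,\ g\in L^{q'}_\phi,\ |f|_{p'}=|g|_{q'}=1\Big\},$$
which is finite by Lemma \ref{lem:potential}$(a)$. Testing with a multiple of $|Kf|^{q-2}Kf$ in place of $g$, or of $|Kg|^{p-2}Kg$ in place of $f$, we obtain
\begin{equation}\label{eq:norm}
|Kf|_q\leq S^\phi|f|_{p'},\qquad|Kg|_p\leq S^\phi|g|_{q'}\qquad\text{for all }f\in L^{p'}_\phi,\ g\in L^{q'}_\phi .
\end{equation}
Since $K$ is injective by Lemma \ref{lem:potential}$(c)$, hypothesis $(\mathbf{H2})$ gives $S^\phi>0$. For $\lambda>0$ and $\xi\in F$, the rescaling
\begin{equation}\label{eq:rescaling}
f\mapsto\lambda^{N/p'}f(\lambda\,\cdot\,+\xi),\qquad g\mapsto\lambda^{N/q'}g(\lambda\,\cdot\,+\xi)
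\end{equation}
preserves equivariance, the norms $|f|_{p'}$ and $|g|_{q'}$, and, by \eqref{eq:exponents}, the integral $\int gKf$.

\begin{lemma}\label{lem:nonvanishing}
Assume $(\mathbf{H1})$. Let $(f_k)$ be bounded in $L^{p'}$, with each $|f_k|$ invariant under $G$ and $\liminf|Kf_k|_q>0$. Then there are $\lambda_k>0$ and $\xi_k\in F$ such that a subsequence of $h_k:=\lambda_k^{N/p'}f_k(\lambda_k\,\cdot\,+\xi_k)$ converges weakly in $L^{p'}$ to a nonzero function.
\end{lemma}

\begin{proof}
Lemma \ref{lem:potential}$(a)$ gives $\liminf[f_k]>0$. So there are $\delta>0$, $\lambda_k>0$ and $a_k\in\R^N$ with $\lambda_k^{N/p'}|A_{\lambda_k}f_k(a_k)|\geq\delta$ for large $k$. Write $a_k=\xi_k+\lambda_kx_k$ with $\xi_k\in F$ and $x_k\in F^\perp$. Then
\begin{equation}\label{eq:ball}
|A_1h_k(x_k)|\geq\delta .
\end{equation}
As $|h_k|$ is $G$-invariant, H\"older's inequality yields
$$\int_{B_1(\gamma x_k)}|h_k|^{p'}\geq|B_1|\,\delta^{p'}\qquad\text{for every }\gamma\in G.$$

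Suppose that $(x_k)$ is unbounded. Along a subsequence, $|x_k|\to\infty$ and $x_k/|x_k|\to e\in F^\perp\smallsetminus\{0\}$. Given $n\in\N$, hypothesis $(\mathbf{H1})$ provides $\gamma_1,\dots,\gamma_n\in G$ such that the points $\gamma_ie$ are distinct. For large $k$ the balls $B_1(\gamma_ix_k)$ are then disjoint, so $n|B_1|\delta^{p'}\leq\sup_k|f_k|_{p'}^{p'}$. This fails for large $n$.

Hence, along a subsequence, $x_k\to x$ and $h_k\rightharpoonup h$ weakly in $L^{p'}$. The indicator function of $B_1(x_k)$ converges in $L^p$ to that of $B_1(x)$, so \eqref{eq:ball} gives $|A_1h(x)|\geq\delta$. Thus $h\neq0$.
\end{proof}

\begin{theorem}\label{thm:existence}
If $(\mathbf{H1})$ and $(\mathbf{H2})$ hold, then \eqref{eq:system} has a solution $(U,V)$ whose components are $\phi$-equivariant and satisfy
$$|U|_p^p=|V|_q^q=(S^\phi)^{-N/2}.$$
\end{theorem}

\begin{proof}
Write $S:=S^\phi$ and let $(f_k,g_k)$ be a maximizing sequence for $S$. Since $|Kf_k|_q\geq\int g_kKf_k\to S>0$, Lemma \ref{lem:nonvanishing} applies. After a rescaling \eqref{eq:rescaling} and the choice of a subsequence, we may assume that
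$$f_k\rightharpoonup f\neq0\ \text{ in }L^{p'}_\phi,\qquad g_k\rightharpoonup g\ \text{ in }L^{q'}_\phi,$$
and, by Lemma \ref{lem:potential}$(b)$, that
$$u_k:=S^{-1}Kg_k\to u:=S^{-1}Kg,\qquad v_k:=S^{-1}Kf_k\to v:=S^{-1}Kf\qquad\text{a.e.}$$

From \eqref{eq:norm} we get
$$1\geq|u_k|_p\geq\int f_ku_k=S^{-1}\int g_kKf_k\to1 .$$
So $f_k$ and $\tilde f_k:=|u_k|^{p-2}u_k$ lie in the unit ball of $L^{p'}$, and
$$|f_k+\tilde f_k|_{p'}\geq\int(f_k+\tilde f_k)\,u_k=\int f_ku_k+|u_k|_p^p\to2 .$$
By uniform convexity, $f_k-\tilde f_k\to0$ in $L^{p'}$. As $\tilde f_k\to|u|^{p-2}u$ a.e., a subsequence of $(f_k)$ converges a.e.\ to $|u|^{p-2}u$, and this function must be the weak limit $f$. The same argument applies to $g_k$ and $v_k$. Thus
$$f=|u|^{p-2}u,\qquad g=|v|^{q-2}v .$$
Lemma \ref{lem:potential}$(c)$ now shows that $u\in D^{2,q'}(\R^N)$, $v\in D^{2,p'}(\R^N)$, and
$$-\Delta u=S^{-1}|v|^{q-2}v,\qquad-\Delta v=S^{-1}|u|^{p-2}u .$$
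Therefore $U(x):=u(\sqrt S\,x)$ and $V(x):=v(\sqrt S\,x)$ are $\phi$-equivariant and solve \eqref{eq:system}.

It remains to compute the norms. Set $t:=S^{-1}\int gKf=\int fu=\int gv$. Then
$$t=|u|_p^p=|v|_q^q=|f|_{p'}^{p'}=|g|_{q'}^{q'},$$
so $0<t\leq1$, because $f$ is a nonzero weak limit of unit vectors. By \eqref{eq:norm}, we also have $t\leq|f|_{p'}|g|_{q'}=t^{1+2/N}$. Hence $t=1$, and $|U|_p^p=|V|_q^q=S^{-N/2}$.
\end{proof}

\section{Entire nodal solutions of large energy}
\label{sec:existence}

Let $N\geq4$, and write the points of $\R^N\equiv\C\times\C\times\R^{N-4}$ as $x=(z_1,z_2,y)$. For $m\in\N$ set
$$G_m:=\{(a,b)\in\C^2:\ |a|=|b|=1,\ (a\bar b)^m=\pm1\},\qquad\phi_m(a,b):=(a\bar b)^m,$$
and let $G_m$ act by $(a,b)x:=(az_1,bz_2,y)$. Each $G_m$ contains the circle $T:=\{(a,a):|a|=1\}$. So $T$ and all the groups $G_m$ satisfy $(\mathbf{H1})$, with the same space $F=\{z_1=z_2=0\}$. The function
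$$x\mapsto\max\{1-|x|,0\}\,\operatorname{Re}\big((z_1\bar z_2)^m\big)$$
is $\phi_m$-equivariant, which gives $(\mathbf{H2})$. Finally, the rotation $\varrho_m:=(\mathrm{e}^{\mathrm{i}\pi/m},1)$ belongs to $G_m$, and $\phi_m(\varrho_m)=-1$.

\begin{lemma}\label{lem:levels}
$S^{\phi_m}\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are $f_m\in L^{p'}_{\phi_m}$ with $|f_m|_{p'}=1$ and $\liminf|Kf_m|_q>0$. Apply Lemma \ref{lem:nonvanishing} with $G=T$. After a rescaling \eqref{eq:rescaling}, which keeps $f_m$ in $L^{p'}_{\phi_m}$, a further subsequence has a nonzero weak limit. On the other hand, $f_m\circ\varrho_m=-f_m$ and $\varrho_m$ tends to the identity. So, for every $\varphi\in\mathcal{C}_c^\infty(\R^N)$,
$$2\,\Big|\int f_m\varphi\Big|=\Big|\int f_m\,(\varphi-\varphi\circ\varrho_m)\Big|\leq|\varphi-\varphi\circ\varrho_m|_p\to0 .$$
Thus the weak limit is zero, a contradiction.
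\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(u_m,v_m)$ be the solution that Theorem \ref{thm:existence} provides for $G_m$ and $\phi_m$. By Lemma \ref{lem:levels}, $|u_m|_p^p=|v_m|_q^q\to\infty$. The norm $|u|_p$ is unchanged by the symmetries
$$(u,v)\mapsto\pm\big(\lambda^{N/p}u(\lambda\gamma\,\cdot\,+\xi),\ \lambda^{N/q}v(\lambda\gamma\,\cdot\,+\xi)\big),\qquad\lambda>0,\ \gamma\in O(N),\ \xi\in\R^N,$$
of \eqref{eq:system}, so infinitely many of these solutions are pairwise inequivalent.

Let $w$ be $u_m$ or $v_m$. Since $w\neq0$ and $w\circ\varrho_m=-w$, the function $w$ changes sign, and it is not radial about a point fixed by $\varrho_m$. If it were radial about any other point $\zeta$, it would be radial about $\varrho_m\zeta\neq\zeta$ as well. Composing the reflections through these two points, we would find that $w$ is invariant under a nontrivial translation. This is impossible for a nonzero function in $L^p$ or $L^q$.
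\end{proof}

\begin{remark}\label{rem:final}
Theorem \ref{thm:existence} also contains the general existence result \emph{\cite[Theorem 4.1]{cs}}. There $G$ is closed, $\phi$ is continuous, every orbit is a point or has positive dimension, and some point $\zeta$ has its stabilizer in $\ker\phi$. Clearly $(\mathbf{H1})$ holds. For $(\mathbf{H2})$, choose $\eta\in\mathcal{C}_c(\R^N)$ with $\eta\geq0$ and $\eta(\zeta)>0$ that vanishes on the compact set $\{\gamma\zeta:\phi(\gamma)=-1\}$. The Haar integral $x\mapsto\int_G\phi(\gamma)\eta(\gamma x)\,\mathrm{d}\gamma$ is then $\phi$-equivariant, and it is positive at $\zeta$.

The conclusion in \emph{\cite{cs}} is that $J(w):=\frac1{q'}|\Delta w|_{q'}^{q'}-\frac1p|w|_p^p$ attains its minimum among the nonzero $\phi$-equivariant $w\in D^{2,q'}(\R^N)$ with $|\Delta w|_{q'}^{q'}=|w|_p^p$. Let $w$ be such a function and put $t:=|w|_p^p$. Since $w=K(-\Delta w)$ by density, \eqref{eq:norm} gives $t^{1/p}\leq S^\phi\,t^{1/q'}$. Hence
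$$J(w)=\frac2N\,t\geq\frac2N\,(S^\phi)^{-N/2},$$
and equality holds for the function $U$ of Theorem \ref{thm:existence}.
\end{remark}

\end{document}
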